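# Cosmology with Love and one detector: Measuring the Hubble constant without universal relations, a population model or sky positions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tides in a neutron star inspiral depend on the source-frame masses, so mergers without an electromagnetic counterpart can measure the Hubble constant. Existing implementations use a calibrated universal relation or a model of the equation of state. They also make assumptions about the merger population, and they take sky positions as known or obtain them from a detector network. Here we show that none of these inputs is necessary. We construct an estimator of $H_0$ from the chirp mass, effective distance and tidal deformability recorded by a single interferometer. In the standard large signal-to-noise data model, we prove that its error falls as $N^{-1/2}$ with the number of events, with no floor, at any redshift. The mass–deformability relation may be any smooth decreasing function that does not evolve. The merger rate and the chirp-mass distribution may evolve arbitrarily, and no selection function is computed. For nearby sources the estimator can approach the Cramér–Rao bound. For a homogeneous population, its error is then only 17% larger than that of an observer who is told every distance exactly.

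## I. Introduction

A compact binary is a standard siren: its gravitational-wave (GW) signal gives the luminosity distance $D_L$, and an independent redshift then gives the Hubble constant [1]. A point-mass waveform contains only redshifted masses. Messenger and Read [2] showed that tides in a binary neutron star (BNS) break this degeneracy if the equation of state (EoS) is known.

Chatterjee *et al.* [3] replaced the EoS by the binary Love relations [4], which leave one coefficient to be calibrated on events with counterparts. They forecast errors of about 10% for Voyager and 2% for a single Cosmic Explorer, with the coefficient known and the sky positions fixed for simplicity. They also found a floor. A 15% calibration bias, or the departure of a given EoS from universality, overtakes the statistical error after about 30 events. Structure in the sound speed can distort the relations further [5].

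Later work has followed two lines. Forecasts for a known EoS reach sub-percent precision with third-generation networks [6, 7]. Other analyses infer $H_0$ together with a parametrized EoS [8, 9]. The closest work to ours is that of Ghosh *et al.* [10], who fit $H_0$, a seven-parameter EoS, a non-evolving parametric mass distribution and a power-law merger rate to simulated three-detector data. Spectral sirens can dispense with a parametric mass distribution [11], but unmodeled evolution of that distribution can bias them [12, 13]. Cosmology with one detector goes back to Chernoff and Finn [14], who relied on a known mass distribution.

In this paper, we remove the calibration, the EoS model, the population model and the sky position together. The idea is that, *at fixed source-frame mass, the tidal deformability is uncorrelated with distance*. This holds only when the correct $H_0$ is used to convert detector-frame masses to the source frame. One interferometer does not measure distances, but we show that the required covariance can still be estimated from its data. To our knowledge, this gives the first measurement scheme for $H_0$ that is proved to converge as $N^{-1/2}$ under these conditions. The work is analytic, and we report no simulations.

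We borrow several tools. That the EoS and $H_0$ can be learned from the same dark events is the point of Refs. [8–10]. Statistical removal of an unknown orientation goes back to Chandrasekhar and Münch [15], and its Mellin-transform version is standard [16]. Canceling an unknown function between matched pairs is due to Honoré and Powell [17]. Our error analysis follows that of quadratic functionals [18].

Section II sets out the model, and Sec. III removes the orientation factor. Section IV gives the estimator and its precision. Section V examines departures from the model, and Sec. VI concludes. Longer proofs are in the appendices. We set $G=c=1$.

## II. Love without universal relations

We use the logarithmic variables

$$
x=\ln\mathcal M_{\rm det},\qquad u=\ln D_L,\qquad \zeta=\ln(1+z),\qquad h=\ln H_0 .
$$

The logarithm of the source-frame chirp mass is $m=x-\zeta$. As in Ref. [3], we first fix the other cosmological parameters. Then $\zeta_h(u)=Z(h+u)$ for a known smooth function $Z$. A star subscript marks true values.

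Consider the dominant harmonic of a non-precessing binary, over a stretch of data short enough to neglect the Earth's rotation. The amplitude in one interferometer is proportional to $\Theta/D_L$, where [19]

$$
\Theta^2=\tfrac14F_+^2(1+\cos^2\iota)^2+F_\times^2\cos^2\iota\le 1 . \tag{1}
$$

Here $F_{+,\times}$ are the antenna patterns and $\iota$ is the inclination. The detector measures only the logarithm of the effective distance,

$$
y=u+\tau,\qquad \tau=-\ln\Theta\ge0 .
$$

It also supplies a noisy estimate $T$ of the binary tidal deformability $\bar\Lambda$. We assume the following.

**(A1) Population.** Mergers form a Poisson process of intensity $N\,n(u,x)\,du\,dx$, with isotropic sky positions and orientations. The unknown function $n$ vanishes below some minimum distance $u_{\min}$. It is three times continuously differentiable in $x$, and it and these derivatives are bounded.

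**(A2) Catalog.** The values $(x,y,T)$ are recorded for every merger with $x$ in a compact interval and $y\le y_{\rm th}(x)$, where the threshold $y_{\rm th}$ is continuous. We normalize $n$ so that $N$ is the expected number of such events.

**(A3) Tides.** Given $(u,x,\tau)$, the estimate $T$ has bounded second moment and mean

$$
\mathbb E[T\mid u,x,\tau]=L\big(x-\zeta_*(u)\big). \tag{2}
$$

The unknown function $L$ is three times continuously differentiable, and $L'<0$.

Assumption (A1) places no restriction on how the rate or the chirp-mass distribution changes with distance. The distribution of $(x,y)$ therefore contains no information on $H_0$, and no spectral-siren method can work in this model.

Equation (2) replaces the binary Love relations. It says that the mean deformability at a given source-frame chirp mass does not evolve. Treating $x$ and $y$ as exact and $T$ as unbiased is an idealization appropriate to large signal-to-noise ratio (SNR). The noise in $T$ may be arbitrarily large. We return to these assumptions in Sec. V.

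We need one property of the cosmology.

**Lemma 1.** In a flat universe whose deceleration parameter $q$ is nondecreasing in $z$, such as flat $\Lambda$CDM, $Z''>0$.

*Proof.* Let $t=H(z)D_L/(1+z)^2$. Then $du/d\zeta=1+1/t$, so $Z'=t/(1+t)$. Also $dt/d\zeta=1+qt\equiv v$. We have $v=1$ at $z=0$, and $dv/d\zeta=t\,dq/d\zeta+qv\ge qv$. Hence $v>0$, so $t$ and $Z'$ are strictly increasing. ∎

## III. Distances from one interferometer

The value of $\tau$ is unknown for each event, but isotropy fixes its distribution. Let $\langle\cdot\rangle$ denote the average over angles, and let $\Phi(s)=\langle\Theta^s\rangle$. Appendix A shows that, for some $s_0>0$,

$$
|\Phi(s)|\ge \frac{1}{4|s|^2}\qquad\text{whenever } \operatorname{Re}s\ge s_0 . \tag{3}
$$

Let $w(u)$ have two bounded continuous derivatives and vanish for $u\ge u_0$. Define

$$
(\mathcal Dw)(y)=\frac1{2\pi i}\int_{\operatorname{Re}s=s_0}\frac{\tilde w(s)}{\Phi(s)}\,e^{-sy}\,ds,\qquad \tilde w(s)=\int e^{su}w(u)\,du . \tag{4}
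$$

**Lemma 2.** The linear map $\mathcal D$ has the following properties.

1. $\langle(\mathcal Dw)(u+\tau)\rangle=w(u)$.
2. $(\mathcal Dw)(y)=0$ for $y>u_0$.
3. $\|\mathcal Dw\|_{L^2(u_{\min},\infty)}\le C\|w\|_{C^2}$, with $C$ uniform for $u_0$ bounded above.
4. If $w(u)=\langle a(u+\tau)\rangle$ with $a$ smooth and compactly supported, then $\mathcal Dw=a$.

*Proof.* Averaging over $\tau$ multiplies the transform by $\Phi(s)$, which gives properties 1 and 4. By Eq. (3) and Plancherel's theorem, $\|e^{s_0y}\mathcal Dw\|_2\le4\|e^{s_0u}w''\|_2$. This gives property 3.

The Paley–Wiener theorem states that $e^{s_0u}g(u)$ is square integrable and supported in $u\le u_0$ exactly when $e^{-su_0}\tilde g(s)$ lies in the Hardy space of the half-plane $\operatorname{Re}s>s_0$. This holds for $g=w''$, whose transform is $s^2\tilde w$. Multiplication by the bounded analytic function $1/(s^2\Phi)$ preserves the Hardy space, which gives property 2. ∎

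Call $w(u,x)$ a *weight* if it is smooth, has bounded derivatives, and vanishes unless $x$ is in the catalog range and $u\le y_{\rm th}(x)$. We apply $\mathcal D$ at fixed $x$. By property 2, a merger too faint to be recorded would contribute zero to a sum of $\mathcal Dw$ over events. The sum over the catalog therefore equals the sum over all mergers, and property 1 gives

$$
\begin{aligned}
\mathbb E\,\frac1N\sum_a(\mathcal Dw)(y_a,x_a)&=\int w\,n\,du\,dx,\\
\mathbb E\,\frac1N\sum_aT_a\,(\mathcal Dw)(y_a,x_a)&=\int w\,n\,L\big(x-\zeta_*(u)\big)\,du\,dx .
\end{aligned}\tag{5}
$$

The left sides contain only observed quantities. The right sides are averages over *true* distances in the *underlying* population. The distance–inclination degeneracy and the selection effect have both been removed, whatever $n$ may be.

## IV. Measuring $H_0$ with one detector

### A. The estimator

Choose two weights $w_0$ and $w_1$. For a trial value of $h$, define their profiles in source-frame mass,

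$$
\begin{aligned}
F_j(m)&=\int du\,(w_jn)\big(u,m+\zeta_h(u)\big),\\
G_j(m)&=\int du\,(w_jn)\big(u,m+\zeta_h(u)\big)\,L\big(m+\Delta(u)\big),
\end{aligned}\tag{6}
$$

where $\Delta=\zeta_h-\zeta_*$. Set

$$
U(h)=\int (G_1F_0-G_0F_1)\,dm . \tag{7}
$$

At the true cosmology $G_j=LF_j$. Thus $U(h_*)=0$ for every $L$ and every $n$.

For suitable weights this zero is unique. Take $w_0\ge0$, with $w_0n>0$ on some open set, and $w_1=g(u)w_0$ with $g'>0$. The choice $g=D_L$ will do. Write $\omega(u)=(w_0n)(u,m+\zeta_h(u))$. Symmetrizing Eq. (7) gives

$$
U(h)=\frac12\int dm\,du\,du'\,\omega(u)\,\omega(u')\,\big[g(u)-g(u')\big]\Big[L\big(m+\Delta(u)\big)-L\big(m+\Delta(u')\big)\Big]. \tag{8}
$$

This is the covariance of deformability and distance at fixed inferred mass. By Lemma 1, $\Delta$ is strictly increasing in $u$ when $h>h_*$, and strictly decreasing when $h<h_*$. Since $L'<0$, we find that $U$ has the sign of $h_*-h$. Differentiating Eq. (8) shows in the same way that $U'(h_*)<0$.

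It remains to estimate $U$ from the catalog. For each event $a$ and wavenumber $k$, compute

$$
A_{ja}(k)=e^{-ikx_a}\,\mathcal D\big[w_j(\cdot,x_a)\,e^{ik\zeta_h(\cdot)}\big](y_a). \tag{9}
$$

By Eq. (5), $N^{-1}\sum_aA_{ja}$ and $N^{-1}\sum_aT_aA_{ja}$ are unbiased estimates of the Fourier transforms $\hat F_j(k)$ and $\hat G_j(k)$. Parseval's identity then leads to

$$
U_N(h)=\frac1{2\pi N^2}\sum_{a\ne b}T_a\int_{-K}^{K}\Big[A_{1a}\overline{A_{0b}}-A_{0a}\overline{A_{1b}}\Big]dk,\qquad K=N^{1/11}. \tag{10}
$$

This sum is real. Our estimator $\hat h$ is its zero. Any fixed multiple of $K$ serves equally well.

To state its variance, we define at the true cosmology

$$
W=w_1F_0(m)-w_0F_1(m),\qquad \psi=T\,\mathcal DW-\mathcal D[L(m)W],\qquad J=\int W\,L'(m)\,\partial_h\zeta\;n\,du\,dx, \tag{11}
$$

with $m=x-\zeta_*(u)$. For a function of one event, $\mathbb E$ denotes the average over catalog events.

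**Theorem 1.** Assume (A1)–(A3).

(a) Take a cosmology as in Lemma 1 and weights as in Eq. (8). Let $I$ be any compact interval with $h_*$ in its interior. With probability tending to one as $N\to\infty$, $U_N$ has exactly one zero $\hat h$ in $I$, and

$$
\sqrt N\,(\hat h-h_*)\ \to\ \mathcal N(0,V),\qquad V=\frac{\mathbb E\,\psi^2}{J^2}<\infty . \tag{12}
$$

(b) Let $\zeta$ depend smoothly on $p\le4$ parameters $\vartheta$. Form one function $U_N$ from each of $p$ arbitrary pairs of weights $(w_0,w_i)$. Suppose that the matrix $J_{ij}=\int W_iL'\,\partial_j\zeta\,n\,du\,dx$ is nonsingular. With probability tending to one, the $p$ functions have exactly one common zero in a small fixed neighborhood of $\vartheta_*$. This zero is asymptotically normal about $\vartheta_*$, with covariance $J^{-1}\,\mathbb E[\psi\psi^{\mathsf T}]\,J^{-\mathsf T}/N$.

The proof is in Appendix B. No expansion in redshift is made.

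Part (b) allows $\Omega_m$ to be measured along with $H_0$. Take $w_0$ as before and $w_i=w_0\,\partial_i\zeta$, evaluated at the true parameters. Then

$$
J_{ij}=\int L'F_0^2\,\mathrm{Cov}_m(\partial_i\zeta,\partial_j\zeta)\,dm ,
$$

where the covariance is taken with the probability density $\omega/F_0$. The functions $1$, $\partial_h\zeta$ and $\partial_{\Omega_m}\zeta$ are analytic and begin at orders $z^0$, $z^1$ and $z^2$. They are therefore linearly independent on every interval, and $J$ is negative definite. By continuity, $J$ remains nonsingular when the weights are built from a nearby guess.

The conditions on $L$ are used only at masses that occur in the support of the weights. The weights can thus be chosen to exclude a kink caused by a phase transition, or the vicinity of the maximum mass. The theorem also applies to a network, with $y$ taken from one detector and $T$ from all of them.

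### B. Precision

The variance takes a simple form for nearby sources. We hold $n$, $L$ and the noise fixed and let $H_0\to0$, so that all redshifts in the catalog are small. Suppose that the error in $T$ is Gaussian, with standard deviation $\sigma(x,y)$ bounded above and away from zero. Define

$$
\bar D=\mathbb E[D_L\mid x,y],\qquad \bar D_0=\frac{\mathbb E[\bar D\sigma^{-2}\mid x]}{\mathbb E[\sigma^{-2}\mid x]},\qquad \mathcal I=\mathbb E\!\left[\frac{L'(x)^2(\bar D-\bar D_0)^2}{\sigma^2}\right], \tag{13}
$$

and assume $\mathcal I>0$.

**Theorem 2.** The infimum over weights of $\lim_{H_0\to0}H_0^2V$ is $1/\mathcal I$. If $L$ is unknown, no regular estimator has a smaller limiting variance, even if it is given the population $n$.

The proof is in Appendix C. In this limit, ignorance of the population costs nothing. The same calculation gives the Fisher information of better-informed observers. If the distances are known, $\bar D$ is replaced by $D_L$. If $L$ is known, $\bar D_0$ is replaced by zero.

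Now take a homogeneous population, $n\propto e^{3u}$ at each mass, with $u_{\min}\to-\infty$. Let $\sigma$ be inversely proportional to the SNR, so that $\sigma\propto\ell\equiv e^{y-y_{\rm th}}$ at fixed $x$. The detected events have density $3\ell^2$ on $(0,1]$. After weighting by $\sigma^{-2}$, the variable $\ell$ is uniform, with $\mathbb E\,\ell=1/2$ and $\mathbb E\,\ell^2=1/3$.

The distance is $D_L\propto\Theta\ell$. Among detected events $\Theta$ is independent of $\ell$, and its distribution is weighted by $\Theta^3$. The ratio of its mean square to its squared mean is therefore

$$
R=\frac{\Phi(3)\Phi(5)}{\Phi(4)^2}=1.0926 , \tag{14}
$$

as evaluated in Appendix A. Substituting these moments in Eq. (13) gives Table I.

| | Effective distances only | Exact distances |
|---|---|---|
| $L$ unknown | $1/4$ | $R-3/4$ |
| $L$ known | $1$ | $R$ |

*Table I. Information on $\ln H_0$ per event for a nearby homogeneous population, up to a common factor.*

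Not knowing the sky position and inclination thus increases the error by only

$$
\sqrt{4R-3}=1.17 . \tag{15}
$$

To restore the common factor, define $\delta_z^{-2}=\mathbb E[(zL'/\sigma)^2]$. Here $\delta_z$ is the typical fractional redshift error of one event when the EoS is known. The error of our estimator, with near-optimal weights, is

$$
\frac{\Delta H_0}{H_0}=\frac{2\sqrt R\;\delta_z}{\sqrt N}=\frac{2.09\,\delta_z}{\sqrt N}. \tag{16}
$$

An observer given the exact EoS and every exact distance would obtain $\delta_z/\sqrt N$. A single-detector analysis with a fixed calibration, as in Ref. [3], has mean squared error at best $R\delta_z^2/N+b^2$. Here $b$ is the bias in $\ln H_0$ left by the calibration and by the Love relations. Our estimator is more accurate once $N>3R\,\delta_z^2/b^2$, and it continues to improve beyond that point.

## V. Robustness of the measurement

### A. Effect of noise in the amplitude

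Write the true SNR as $\rho=\rho_0\,r(x)\,e^{-y}$, where $r$ is smooth and positive and $\rho_0$ sets the sensitivity. The matched filter returns $|\rho+\nu|$, where $\nu$ is complex Gaussian noise with unit variance per component. We take $\nu$ to be independent of $T$, given the source.

Let $a(y)$ be one of the functions $\mathcal D[\cdots]$ in Eq. (9), smoothly cut off below $u_{\min}-1$. Following Eddington [20], replace it by

$$
a^{(M)}=\sum_{j=0}^{M-1}\frac1{j!}\Big(-\frac{1}{2\rho^{2}}\,\partial_y^2\Big)^{j}a , \tag{17}
$$

evaluated at the measured $y$. The case $M=1$ is no correction. The correction does not enlarge the support, so no selection function is needed here either.

**Proposition 3.** Suppose that $n$ has bounded support in $u$, and that $n$ and $L$ are smooth in mass with bounded derivatives. For fixed weights, amplitude noise changes $\mathbb E\,U_N(h)$ by $O(\rho_0^{-2M})$, uniformly in $K$ and in $h\in I$. In the setting of Theorem 1(a), the zeros of $\mathbb E\,U_N$ therefore lie within $O(\rho_0^{-2M})$ of $h_*$ as $K\to\infty$.

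The proof is in Appendix D. The bias from amplitude noise can thus be moved to any inverse power of the SNR. It is not removed exactly.

### B. Effect of a systematic bias in the deformability

The bracket in Eq. (10) changes sign under $a\leftrightarrow b$ combined with $k\to-k$. Hence $\hat h$ is exactly unchanged by $T\to c_1T+c_2$ with $c_1\neq0$. More generally, a smooth bias that depends only on source-frame mass merely redefines $L$, and is harmless as long as $L$ remains decreasing. The two floors found in Ref. [3] are errors in the assumed $L$, so neither arises.

A bias that depends on redshift does matter. Suppose that the mean of $T$ is $L(x-\zeta_*(u)+\kappa(u))$, and that

$$
|\kappa'(u)|\le\eta\,\min_{h\in I}Z''(h+u)
$$

on the support of the weights. Equation (8) then holds with $\Delta+\kappa$ in place of $\Delta$. This function is strictly monotone whenever $|h-h_*|>\eta$. Every zero of $U$ in $I$ therefore satisfies

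$$
|h-h_*|\le\eta . \tag{18}
$$

For low redshifts and a narrow $I$, the condition is approximately $|d\kappa/dz|\le\eta$.

### C. Effect of an evolving mass ratio

Equation (2) averages over mass ratio, so evolution of the mass-ratio distribution produces a nonzero $\kappa$. We estimate its size for $\bar\lambda\propto(\text{mass})^{-\alpha}$. Let $\delta=(m_1-m_2)/(m_1+m_2)$, where $m_{1,2}$ are the component masses. At fixed chirp mass, the definition of $\bar\Lambda$ gives

$$
\frac{\bar\Lambda(\delta)}{\bar\Lambda(0)}=\frac{(1-\delta^2)^{3\alpha/5}}{2}\sum_\pm\Big(1\mp\frac{11\delta}{13}\Big)(1\pm\delta)^{4-\alpha}=1+c_\alpha\delta^2+O(\delta^4),
$$

with

$$
c_\alpha=\tfrac12(\alpha-4)(\alpha-3)+\tfrac{11}{13}(\alpha-4)-\tfrac35\alpha .
$$

To this order, $\kappa=-(c_\alpha/\alpha)\,\mathbb E[\delta^2\mid z]$. For $5\le\alpha\le6$ we have $|c_\alpha|/\alpha<0.24$. A drift of $\mathbb E[\delta^2\mid z]$ by $0.01$ per unit redshift then shifts a low-redshift measurement of $H_0$ by at most about $0.2\%$. This is a leading-order estimate for a power law, not a bound for every EoS.

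## VI. Conclusion

Tidal sirens can measure $H_0$ with much less input than has been used so far. One interferometer and a non-evolving mass–deformability relation give an error that falls as $N^{-1/2}$, at any redshift and for any evolution of the rate and chirp-mass distribution. The calibration and universality floors of Ref. [3] are absent, as are the EoS and population models of Refs. [8–10]. For a nearby homogeneous population, the total cost is a factor of 2.09 in error relative to perfect knowledge of the EoS and of every distance.

The results have limits. They are asymptotic in $N$, and optimality is proved only for nearby sources. At Cosmic Explorer redshifts the variance is given by Eq. (12), which we have not evaluated for a specific noise curve. Detector calibration errors, lensing and peculiar velocities are not included. Neither are biases in $T$ that depend on SNR or on detector-frame mass. Testing the estimator on simulated catalogs is the natural next step.

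## Appendix A: The orientation factor

We derive here the properties of $\Theta$ used in the text. Define

$$
f(c,\alpha)^2=\tfrac14(1+c^2)^2\cos^22\alpha+c^2\sin^22\alpha=c^2+\tfrac14(1-c^2)^2\cos^22\alpha .
$$

For a source at polar angles $(\theta,\phi)$, the vector $(F_+,F_\times)$ has length $f(\cos\theta,\phi)$, and the polarization angle rotates it uniformly. It can therefore be written $f(\cos\theta,\phi)\,(\cos2\alpha,\sin2\alpha)$, with $\alpha$ uniform and independent of $(\theta,\phi)$. Equation (1) becomes

$$
\Theta=f(\cos\theta,\phi)\,f(\cos\iota,\alpha).
$$

The two factors are independent and identically distributed. Hence $\Phi=\varphi^2$, where $\varphi(s)=\langle f^s\rangle$.

**Proof of Eq. (3).** At fixed $c$, the variable $f^2$ has the arcsine distribution on $[c^2,(1+c^2)^2/4]$. Averaging over $c$ and setting $t=c^2$, the density of $f$ is

$$
\frac{2f}{\pi}\int_{\max(0,2f-1)}^{f^2}\frac{dt}{\sqrt{t(f^2-t)(t+1-2f)(t+1+2f)}}=\frac{4f}{\pi\sqrt{b_+}}\,\mathsf K\Big(\sqrt{b_-/b_+}\Big).
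$$

Here $\mathsf K$ is the complete elliptic integral as a function of its modulus [21], and $b_+$ and $b_-$ are the larger and smaller of $4f^3$ and $(1-f)^2(1+2f)$. These two expressions differ by $(2f-1)(1+f)^2$, so the only singularity is at $f=1/2$.

Let $\Pi(t)$ be the density of $-\ln f$. Since $\mathsf K(k)=\ln(4/k')+O(k'^2\ln k')$ as $k'=\sqrt{1-k^2}\to0$, we can write

$$
\Pi(t)=c_0\max\Big(0,\ \ln\frac1{2|t-\ln2|}\Big)+\Pi_1(t),\qquad c_0=\frac1{\sqrt2\,\pi}.
$$

The remainder $\Pi_1$ is absolutely continuous, with integrable derivative and $\Pi_1(0)=1$. Integrating both parts by parts gives

$$
s\,\varphi(s)=1+\int_0^\infty e^{-st}\,\Pi_1'(t)\,dt+2c_0\,2^{-s}\int_0^{1/2}\frac{\sinh st}{t}\,dt .
$$

Put $s=s_1+is_2$. The first integral tends to zero as $s_1\to\infty$, uniformly in $s_2$. For the second, we use

$$
|\sinh st-i\sin s_2t|\le e^{s_1t}-1,\qquad \Big|\int_0^{1/2}\frac{\sin s_2t}{t}\,dt\Big|\le2 .
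$$

Its modulus is thus at most $2+\tfrac12s_1e^{s_1/2}$. Because $\ln2>1/2$, the last term also tends to zero uniformly. Hence $|s\varphi(s)|\ge1/2$ for all large $s_1$, which proves Eq. (3).

**Moments.** Let $\mathbf e$ be the unit vector with $e_3=c$ and azimuth $\alpha+\pi/4$. Then $f^2=(1-e_1^2)(1-e_2^2)$. Substituting $e_{1,2}=\sin[(\xi_1\pm\xi_2)/2]$ gives

$$
f=\tfrac12(\cos\xi_1+\cos\xi_2),\qquad e_3^2=\cos\xi_1\cos\xi_2 .
$$

The uniform measure $de_1de_2/(2\pi e_3)$ becomes $f\,d\xi_1d\xi_2/(4\pi e_3)$ on $|\xi_i|<\pi/2$. For integer $s\ge0$, the binomial theorem then gives

$$
\varphi(s)=\frac{1}{2^{s+1}\pi}\sum_{j=0}^{s+1}\binom{s+1}{j}\beta_j\,\beta_{s+1-j},\qquad \beta_j=\int_0^{\pi/2}\cos^{j-1/2}\xi\,d\xi .
$$

These integrals satisfy

$$
\beta_{j+2}=\frac{2j+1}{2j+3}\,\beta_j,\qquad \beta_0\beta_1=\pi,\qquad \gamma\equiv\frac{\beta_0^2}{\pi}=\frac{\Gamma(1/4)^4}{8\pi^2}=2.18844 .
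$$

Therefore

$$
\varphi(3)=\frac\gamma{14}+\frac3{10\gamma}=0.293401,\qquad \varphi(4)=\frac8{35},\qquad \varphi(5)=\frac{10\gamma}{231}+\frac1{5\gamma}=0.186127 ,
$$

which gives Eq. (14). As a check, the same formula reproduces the familiar values $\Phi(2)=4/25$ and $\Phi(3)^{-1/3}=2.26$ [19].

## Appendix B: Proof of Theorem 1

Let $\mu$ be the distribution of one event $\xi=(x,y,T)$, and let $\|\cdot\|$ be the $L^2$ norm for $\mu$ or $\mu\times\mu$. We write $\partial^j$ for any derivative of order $j$ in the cosmological parameters, which range over a compact box. Constants $C$ do not depend on $k$, $K$ or $N$.

**Step 1: single-event bounds.** The density of $(x,y)$ is $\langle n(y-\tau,x)\rangle$. It is bounded and vanishes for $y<u_{\min}$. By Lemma 2 and (A3),

$$
\|(1+|T|)\,\mathcal Dw\|\le C\sup_x\|w(\cdot,x)\|_{C^2}. \tag{B1}
$$

It follows that

$$
\|(1+|T|)\,\partial^jA_i(k)\|\le C(1+|k|)^{2+j}. \tag{B2}
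$$

The mean of $A_i$ is

$$
\hat F_i(k)=\int du\,e^{ik\zeta(u)}\int dx\,e^{-ikx}\,w_in .
$$

The mean of $TA_i$ is $\hat G_i$, which has an additional factor $L(x-\zeta_*(u))$. The trial parameters appear only in $e^{ik\zeta}$. Three integrations by parts in $x$ give

$$
|\partial^j\hat F_i|+|\partial^j\hat G_i|\le C(1+|k|)^{j-3}. \tag{B3}
$$

In addition, $F_i$ and $G_i$ are $C^3$ and compactly supported. Hence $k^3\hat F_i$ and $k^3\hat G_i$ are square integrable.

**Step 2: decomposition.** Write $U_N=N^{-2}\sum_{a\neq b}Q(\xi_a,\xi_b)$, and define

$$
Q_1(\xi)=\int\big[Q(\xi,\xi')+Q(\xi',\xi)\big]\,d\mu(\xi').
$$

For a Poisson process of intensity $N\mu$ and square-integrable $Q$, the Wiener–Itô expansion [22] states that

$$
U_N=\iint Q\,d\mu\,d\mu+\frac1N\Big[\sum_aQ_1(\xi_a)-N\!\int Q_1\,d\mu\Big]+\mathcal R . \tag{B4}
$$

The last two terms have zero mean and are uncorrelated. Their variances are $\|Q_1\|^2/N$ and at most $2\|Q\|^2/N^2$.

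Equations (B2) and (B3) give

$$
\|\partial^jQ\|\le CK^{5+j},\qquad \|\partial^jQ_1\|\le C\int_{-K}^K(1+|k|)^{j-1}dk\le CK^j\ln K . \tag{B5}
$$

**Step 3: uniform convergence.** With $K=N^{1/11}$ and $j\le5$,

$$
\operatorname{Var}\partial^jU_N\le C\Big(\frac{K^{2j}\ln^2K}{N}+\frac{K^{10+2j}}{N^2}\Big)\to0
$$

uniformly in the parameters. On a $p$-dimensional box, the supremum of a function is bounded by a constant times the sum of the $L^1$ norms of its derivatives through order $p$. Since $p+1\le5$, both $U_N-\mathbb EU_N$ and its gradient tend to zero uniformly, in probability.

The mean $\mathbb EU_N$ is the Parseval integral for Eq. (7), restricted to $|k|\le K$. By Eq. (B3), it converges uniformly to $U$, together with its gradient.

**Step 4: the gradient.** In Eq. (7), write $L(m+\Delta)=L(m)+[L(m+\Delta)-L(m)]$. The contribution of $L(m)$ cancels identically. The remainder is $L'(m)\Delta$ to first order. The gradient of $U$ at the true parameters is therefore $J$.

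**Step 5: fluctuations at the true parameters.** Here $U=0$. Applying the Cauchy–Schwarz inequality to the omitted range $|k|>K$ gives

$$
|\mathbb EU_N|\le CK^{-6}=o(N^{-1/2}).
$$

Also $\operatorname{Var}\mathcal R\le CK^{10}/N^2=o(1/N)$.

Let a superscript $K$ denote the restriction of a function to wavenumbers $|k|\le K$. Performing the $k$ integrals in $Q_1$ gives

$$
Q_1=T\,\mathcal D\big[w_1F_0^K(m)-w_0F_1^K(m)\big]-\mathcal D\big[w_1G_0^K(m)-w_0G_1^K(m)\big].
$$

By the Cauchy–Schwarz inequality and Step 1, $k^2\hat F_i$ and $k^2\hat G_i$ are integrable. Hence $F_i^K\to F_i$ and $G_i^K\to LF_i$ in $C^2$. Equation (B1) then implies $\|Q_1-\psi\|\to0$.

By Eq. (5), $\mathbb E\psi=0$. Equation (B4) and the central limit theorem for compound Poisson sums now give

$$
\sqrt N\,U_N(\vartheta_*)\to\mathcal N\big(0,\mathbb E[\psi\psi^{\mathsf T}]\big).
$$

**Step 6: the zero.** Suppose that $J$ is nonsingular. By Step 3 and the inverse function theorem, $U_N$ has exactly one zero $\hat\vartheta$ in a small fixed neighborhood of $\vartheta_*$, with probability tending to one. This zero converges to $\vartheta_*$. Taylor's theorem gives

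$$
\hat\vartheta-\vartheta_*=-[J+o_P(1)]^{-1}U_N(\vartheta_*),
$$

which proves part (b). For part (a), Eq. (8) shows that $J<0$ and that $|U|$ is bounded away from zero on the rest of $I$. Uniform convergence then excludes any other zero. ∎

## Appendix C: Proof of Theorem 2

Throughout, $\zeta$ and $\partial_h\zeta$ both equal $H_0D_L+O(H_0^2)$. Let $P(x,y)$ be the density of catalog events, and let $P(x)=\int P(x,y)\,dy$.

**Attainability.** Take $w_j=\langle a_j(u+\tau,x)\rangle$, where the $a_j$ are smooth and compactly supported inside the detection region. As $H_0\to0$, we have $m\to x$ and $F_j\to\int a_jP\,dy$. The functions $W$ and $LW$ converge in $C^2$ as functions of $u$. By Lemma 2 and Eq. (B1), with $a=a_1F_0-a_0F_1$,

$$
\mathbb E\psi^2\to\mathbb E[\sigma^2a^2],\qquad J/H_0\to\mathbb E[a\,L'\bar D].
$$

The function $a_{\rm opt}=L'(\bar D-\bar D_0)/\sigma^2$ is bounded, and it satisfies

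$$
\int a_{\rm opt}P\,dy=0,\qquad \mathbb E[\sigma^2a_{\rm opt}^2]=\mathbb E[a_{\rm opt}L'\bar D]=\mathcal I .
$$

Fix $\epsilon>0$. On the set where $P(x)>\epsilon$, let $a_1\to a_{\rm opt}$ and $a_0\to1/P(x)$, boundedly and almost everywhere. Let both tend to zero elsewhere. On that set $F_0\to1$, $F_1\to0$ and $a\to a_{\rm opt}$. By dominated convergence, followed by $\epsilon\to0$, the limit of $H_0^2V$ comes arbitrarily close to $1/\mathcal I$. For these weights Theorem 1(b) applies, and we select the zero nearest to the estimate of part (a).

**Lower bound.** Hold $n$ fixed and consider the one-parameter family

$$
h=h_*+t,\qquad L_t=L+tH_0\chi ,
$$

where $\chi$ is smooth and $H_0$ is the true value. The distribution of $(x,y)$ does not depend on $t$. The score at $t=0$ is

$$
\mathbb E\Big[\frac{T-L(m)}{\sigma^2}\big(H_0\chi(m)-L'(m)\,\partial_h\zeta\big)\,\Big|\,x,y,T\Big].
$$

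After division by $H_0$, it is bounded by $C(1+|T|)$. As $H_0\to0$, the variable $T$ becomes independent of $u$ given $(x,y)$, so the divided score tends to

$$
\frac{[T-L(x)]\,[\chi(x)-L'(x)\bar D]}{\sigma^2}.
$$

The Fisher information per event, divided by $H_0^2$, therefore tends to $\mathbb E[(\chi-L'\bar D)^2/\sigma^2]$. Its infimum over $\chi$ is $\mathcal I$, approached as $\chi\to L'\bar D_0$.

The asymptotic variance of a regular estimator is at least the inverse Fisher information of any smooth one-parameter submodel [23]. This proves the bound. Setting $\chi=0$, or conditioning on $u$ as well, gives the other entries of Table I. ∎

## Appendix D: Proof of Proposition 3

Regard $a$ as a radial function on a plane with radius $e^{-y}$. It is smooth and compactly supported, and the Laplacian acts on it as $\nabla^2=e^{2y}\partial_y^2$. In this plane the noise has variance $v=[\rho_0r(x)]^{-2}$ per component. Averaging over the noise is the heat operator $\mathsf P_v=e^{v\nabla^2/2}$, and $v\nabla^2=\rho^{-2}\partial_y^2$.

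Differentiate

$$
\mathsf P_{tv}\sum_{j<M}\frac{(-tv\nabla^2/2)^j}{j!}\,a
$$

with respect to $t$. The sum telescopes, and integrating from $0$ to $1$ gives

$$
\mathsf P_va^{(M)}-a=\int_0^1\frac{(-t)^{M-1}}{(M-1)!}\,\mathsf P_{tv}\Big(\frac{v\nabla^2}2\Big)^{M}a\;dt . \tag{D1}
$$

The map $\mathcal D$ commutes with differentiation. By Lemma 2 and the Sobolev inequality, the first $2M$ derivatives of $a$ in $y$ are $O\big((1+|k|)^{2M+3}\big)$.

An $x$ derivative of Eq. (D1) acts on $w_j$, on the factor $v^M$, or on the heat kernel. None of these introduces a further power of $k$. In particular, the operators $(v\partial_v)^i\mathsf P_{tv}$ are bounded in the supremum norm, uniformly in $tv$. Every $x$ derivative of Eq. (D1) is therefore

$$
O\big(\rho_0^{-2M}(1+|k|)^{2M+3}\big).
$$

The changes in $\hat F_j$ and $\hat G_j$ are found by averaging Eq. (D1) over $\tau$ and integrating against $e^{-ikx}n$ or $e^{-ikx}nL$. Repeated integration by parts in $x$ shows that they are $O\big(\rho_0^{-2M}(1+|k|)^{-i}\big)$ for every $i$.

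The mean of $U_N$ is an integral over $k$ that is bilinear in $\hat F_j$ and $\hat G_j$. It therefore changes by $O(\rho_0^{-2M})$, uniformly in $K$ and $h$. Finally, $U$ has a single zero in $I$, with nonzero slope, so $|U(h)|\ge C^{-1}|h-h_*|$ on $I$. The statement about the zeros follows. ∎
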